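\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sa}{\mathsf a}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bY}{\bar{\mathsf Y}}
\newcommand{\by}{\bar{\mathsf y}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}
\title{Uniform Crystallization of the Perturbed Beta Corners Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov and Xu proved that the perturbed $\beta$-corners process with a given top
row crystallizes as $\beta\to\infty$, with discrete Gaussian free field
fluctuations. In their theorem the number of levels $N$, the top row $\mathbf z$,
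and the rescaled perturbation $\sa$ are all fixed.

We let all three vary. The total variation distance between the fluctuations of
the whole array and the Gaussian field is at most
$CN\min\{N,\sqrt{1+M}\}/\sqrt\beta$, where $C$ is an absolute constant and $M$ is
the product of the diameters of $\mathbf z$ and $\sa$. Thus the central limit
theorem holds without any assumption on $\mathbf z$ or $\sa$ once $\beta\gg N^4$.
For bounded $M$ the rate is $N/\sqrt\beta$, and we show that this is optimal.
We also prove a law of large numbers for distances between particles which needs
no relation between $N$ and $\beta$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
We study the zero-temperature limit of the perturbed $\beta$-corners process when
its size and its parameters are allowed to depend on $\beta$.

Let $N\ge2$, let $\mathbf z=(z_1>\dots>z_N)$ be a top row, and write the
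perturbation as $\mathbf a=\frac\beta2\sa$ with $\sa\in\R^N$. Given the top row,
the process \cite[Definition~3.4]{PX} is the random array
$\Y=(\mathbf y^1,\dots,\mathbf y^{N-1})$ in the Gelfand--Tsetlin polytope
$\mathbf y^1\prec\dots\prec\mathbf y^{N-1}\prec\mathbf y^N=\mathbf z$
with density proportional to
\begin{equation}\label{eq:density}
\exp\Bigl[-\Bigl(\frac\beta2-1\Bigr)\Phi(\Y)
+\frac\beta2\sum_{k=1}^{N-1}(\sa_k-\sa_{k+1})|\mathbf y^k|\Bigr],
\end{equation}
where $|\mathbf y^k|=\sum_iy^k_i$ and
\[
\Phi(\Y)=\sum_{k=1}^{N-1}\Bigl[2\sum_{i<j}\log(y^k_i-y^k_j)
-\sum_{i,j}\log|y^{k+1}_i-y^k_j|\Bigr].
\]
For $\beta=1,2,4$ it describes the spectra of the corners of a random matrix with
eigenvalues $\mathbf z$ in a diagonal external field.

For $\sa=0$, Gorin and Marcus \cite{GM} proved that the array freezes as
$\beta\to\infty$ and identified its fluctuations as a discrete Gaussian free field
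(dGFF). Petrov and Xu \cite[Theorems~5.8 and~5.12]{PX} treated every fixed $\sa$:
there is a \emph{deformed lattice} $\bY$ such that $\sqrt\beta(\Y-\bY)$ converges
in distribution to a \emph{deformed dGFF} $\bar\zeta$. In both works $N$ and
$\mathbf z$ are fixed, and the central limit theorem comes without a rate. Gorin
and Kleptsyn \cite{GK} studied the unperturbed field for large $N$, sending
$\beta\to\infty$ first; they raised the question of joint limits. We know of no
earlier Gaussian approximation of this array in which $N$ grows with $\beta$.

General error bounds for the Laplace approximation are due to Kasprzak, Giordano,
and Broderick \cite{KGB} and Katsevich \cite{Ka}. They take as input a bound on the
third derivatives relative to the Hessian. Here the Hessian is a sum of large terms
of both signs and can degenerate (Remark~\ref{rem:degenerate}), so obtaining such
control uniformly is the main difficulty.

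\subsection{Main results}
Put
\begin{equation}\label{eq:kappa}
M=(z_1-z_N)\max_{i,j}|\sa_i-\sa_j|,\qquad \kappa=\min\bigl\{N,\sqrt{1+M}\bigr\}.
\end{equation}
Our main result (Theorem~\ref{thm:CLT}) is that for all $N\ge2$, $\beta>0$,
$\mathbf z$, and $\sa$,
\begin{equation}\label{eq:main}
\boxed{\ \TV\bigl(\sqrt\beta\,(\Y-\bY),\,\bar\zeta\,\bigr)\le\frac{C\kappa N}{\sqrt\beta}\ }
\end{equation}
with an absolute constant $C$. This covers several regimes.
\begin{itemize}
\item \emph{Arbitrary perturbation.} The bound is at most $CN^2/\sqrt\beta$. The
points $z_i$ may approach each other arbitrarily fast, and the $a_i$ may grow at
arbitrary and unrelated rates.
\item \emph{Bounded perturbation.} If $M$ is bounded, as in \cite{GM} and
\cite{PX}, the bound is $O(N/\sqrt\beta)$. This order is attained already at
$\sa=0$ (Theorem~\ref{thm:lower}). Hence the central limit theorem holds uniformly
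over this class \emph{if and only if} $\beta/N^2\to\infty$.
\item \emph{Perturbation of order $N$.} If $M=O(N)$, which is the usual scaling of
large spherical integrals, then $\beta\gg N^3$ suffices.
\end{itemize}
In these ranges of $\beta$, every limit theorem in distribution for the dGFF as
$N\to\infty$ transfers to the process itself.

We also strengthen the law of large numbers (Theorem~\ref{thm:LLN}). In a natural
averaged sense, distances between particles on adjacent levels agree with their
lattice values up to a relative error $O(\beta^{-1/2})$, uniformly in $N$,
$\mathbf z$, and $\sa$.

The proof has two main ingredients. A determinantal formula shows that the Hessian
of $\Phi$ is within a factor of $3$ of the energy of a network with positive
conductances. A rigidity estimate (Theorem~\ref{thm:rigidity}) then shows that, at
the lattice, this energy controls the relative change of every distance. We conclude
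with the log-Sobolev scheme of \cite{KGB}.

\subsection{Further directions}
We expect \eqref{eq:main} to hold with $\kappa$ replaced by $1$ for all $\sa$, but
we do not prove this. When $M$ is unrestricted, our results determine the optimal
power of $\beta$ and place the optimal power of $N$ between $1$ and $2$. The lower
bound concerns the worst top row rather than every top row. Fluctuations at fixed
$\beta$ are not addressed.

\subsection{Notation}
We write $\theta=\beta/2$, and $D=N(N-1)/2$ is the dimension of the polytope.
The letters $C,c$ denote positive absolute constants which may change from line to
line. The Vandermonde of a tuple $w$ is $V(w)$. For matrices, $\circ$ is the
entrywise product, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the
Frobenius inner product and norm. Functions of the matrices $X,Z,H$ below are always
taken entrywise. A \emph{displacement} is an array $v=(v^k_i)$ with $v^N=0$, and
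\emph{bond $k$} is the pair of levels $(k,k+1)$.

\subsection{Outline}
Section~\ref{sec:hamiltonian} expands $\Phi$ around the lattice, and
Section~\ref{sec:rigidity} proves the rigidity estimate. The limit theorems are
derived in Section~\ref{sec:asymptotics}, and the lower bound in
Section~\ref{sec:lower}.

\section{The Hamiltonian near the deformed lattice}\label{sec:hamiltonian}

\subsection{Setup}
By \cite[Lemma~5.3, Propositions~5.5 and~5.6]{PX}, $\Phi$ has a positive definite
Hessian on the open polytope and tends to $+\infty$ at the boundary. The deformed
lattice $\bY=(\by^k_i)$ is the unique minimizer of
$\Phi-\sum_k(\sa_k-\sa_{k+1})|\mathbf y^k|$.

Let $\Phi'(v)$ and $\Phi''(v)$ be the first and second derivatives of $\Phi$ at
$\bY$ in the direction $v$, and put
$\Psi(v)=\Phi(\bY+v)-\Phi(\bY)-\Phi'(v)$. Since $\bY$ is a critical point, the law
$\mu$ of $\Y-\bY$ has density proportional to $e^{-W}$, where
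\begin{equation}\label{eq:W}
W(v)=(\theta-1)\Psi(v)-\Phi'(v)
\end{equation}
if $\bY+v$ is in the open polytope, and $W=+\infty$ otherwise. The law $\gamma$ of
$\beta^{-1/2}\bar\zeta$ is the Gaussian with density proportional to
$e^{-\theta\Phi''(v)/2}$ \cite[Definition~5.10]{PX}.

\subsection{Overlap weights}
Let $u\in\R^k$ and $w\in\R^{k+1}$ strictly interlace, and set $\ell_{ij}=w_i-u_j$.
Define $d_i>0$ and $\xi_j>0$ by
\[
m(x)=\frac{\prod_j(x-u_j)}{\prod_i(x-w_i)}=\sum_i\frac{d_i}{x-w_i},
\qquad \xi_j=-\frac1{m'(u_j)}.
\]
Then $\sum_id_i=1$, and for $1\le j,l\le k$,
\begin{equation}\label{eq:orth}
\sum_i\frac{d_i}{\ell_{ij}}=0,\qquad
\sum_i\frac{d_i}{\ell_{ij}\ell_{il}}=\frac{\mathbf 1_{j=l}}{\xi_j}.
\end{equation}
Add a column $j=0$ with $\ell_{i0}=\xi_0=1$. By \eqref{eq:orth}, the square matrix
$O_{ij}=\sqrt{d_i\xi_j}/\ell_{ij}$ is orthogonal, so $\pi_{ij}=O_{ij}^2$ is doubly
stochastic. The matrix $O$ also appears in the proof of \cite[Lemma~5.4]{PX}. On
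the unperturbed lattice, $\pi$ is the kernel of the random walk of \cite{GK}.

Since $\prod_id_i=\prod|\ell_{ij}|/V(w)^2$ and
$\prod_j\xi_j=\prod|\ell_{ij}|/V(u)^2$, and $|\det O|=1$, we have
\begin{equation}\label{eq:phi}
\phi_k:=\log\frac{V(u)V(w)}{\prod_{i,j}|\ell_{ij}|}
=-\frac12\sum_i\log d_i-\frac12\sum_j\log\xi_j
=\log\bigl|\det(1/\ell_{ij})\bigr|.
\end{equation}
Taking $(u,w)=(\mathbf y^k,\mathbf y^{k+1})$ gives
$\Phi=\sum_{k<N}\phi_k-\log V(\mathbf z)$.

From now on $u,w,\ell,d,\xi,O,\pi$ refer to bond $k$ of the lattice, and we usually
suppress the index $k$. Values at $\bY+v$ are written $d_i(v)$, $\pi_{ij}(v)$, and
so on. Dots denote derivatives along $s\mapsto\bY+sv$ at $s=0$.

\begin{definition}
The \emph{strain} of a displacement $v$ in bond $k$ is
\[
X_{ij}=\frac{v^{k+1}_i-v^k_j}{\ell_{ij}}\quad(j\ge1),\qquad X_{i0}=0,
\]
so that $\ell_{ij}(v)=\ell_{ij}(1+X_{ij})$. We put
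\[
E_k(v)=\sum_{i,j}\pi_{ij}X_{ij}^2,\qquad
\|v\|^2=\sum_{k=1}^{N-1}E_k(v),\qquad
\Theta(v)=\max_{k,i,j}|X_{ij}|.
\]
We also use the following quantities, all linear in $v$:
\[
A=O^\top(O\circ X),\qquad \sigma_i=\dot d_i/d_i,\qquad
\tau_j=\dot\xi_j/\xi_j,\qquad Z_{ij}=\sigma_i+\tau_j-X_{ij}.
\]
\end{definition}

Note that $\|\cdot\|$ is a Euclidean norm and that $\|A\|_F^2=E_k(v)$.

\subsection{A determinantal expansion}
Let $\bY+v$ lie in the open polytope, and set
\[
K=O\circ\frac1{1+X}=O(I-T),\qquad T=O^\top\Bigl(O\circ\frac X{1+X}\Bigr),
\qquad G=(K^{-1})^\top.
\]
The matrix $K$ is $(1/\ell_{ij}(v))$ with its rows and columns multiplied by
constants. Hence $\phi_k(v)-\phi_k(0)=\log|\det K|$ by \eqref{eq:phi}. For a second
displacement $h$ with strain $H$, this gives
\begin{align}
\partial_h\phi_k(v)&=-\bigl\langle G\circ(1+X)^{-2},\,O\circ H\bigr\rangle,
\label{eq:grad}\\
\partial_h^2\phi_k(v)&=2\Bigl\langle G,\,O\circ\frac{H^2}{(1+X)^3}\Bigr\rangle
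-\operatorname{tr}\Bigl[\Bigl(G^\top\Bigl(O\circ\frac H{(1+X)^2}\Bigr)\Bigr)^2\Bigr].
\label{eq:hess}
\end{align}
Orthogonality of $O(v)$ provides a second formula for $G$:
\begin{equation}\label{eq:G}
G_{ij}=\frac{O_{ij}}{1+X_{ij}}\,\frac{d_i(v)\xi_j(v)}{d_i\xi_j},
\qquad \pi_{ij}(v)=G_{ij}K_{ij}.
\end{equation}

\begin{lemma}\label{lem:algebra}
For every displacement $v$ and every bond,
\begin{enumerate}
\item[(i)] $\dot\phi_k=-\sum\pi_{ij}X_{ij}$ and $E_k\le\ddot\phi_k\le3E_k$.
Consequently,
\[
|\Phi'(v)|\le\sqrt D\,\|v\|,\qquad \|v\|^2\le\Phi''(v)\le3\|v\|^2.
\]
\item[(ii)] $OA^\top=O\circ Z$. In particular, $\sum\pi_{ij}Z_{ij}^2=E_k$ and
$\sum_id_i\sigma_i^2\le E_k$.
\item[(iii)] $\|A^2\|_F^2\le C\sum\pi_{ij}(X_{ij}^4+Z_{ij}^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At the lattice $G=O$, so \eqref{eq:grad} gives the first formula, and
\eqref{eq:hess} gives $\ddot\phi_k=2E_k-\operatorname{tr}A^2$. We have
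$|\operatorname{tr}A^2|\le\|A\|_F^2=E_k$. The bound on $\Phi'$ follows from
Cauchy--Schwarz, because the weights $\pi_{ij}$ with $j\ge1$ add up to $D$ over all
bonds.

(ii) Differentiate $G=O\bigl((I-T)^{-1}\bigr)^\top$ and \eqref{eq:G} once and
compare. For the last claim, use $Z_{i0}=\sigma_i$ and $\pi_{i0}=d_i$.

(iii) Let $\alpha_{ij}$ be the second derivative of $\log d_i+\log\xi_j$.
Differentiating the same formulas twice, we get
\[
2O\bigl(A^2-O^\top(O\circ X^2)\bigr)^\top=\ddot G=O\circ(\alpha+X^2+Z^2),
\qquad \ddot\pi=\pi\circ\bigl(\alpha+2X^2+(Z-X)^2\bigr).
\]
The matrix $\ddot\pi$ has zero row and column sums, while $\alpha_{ij}$ is a
function of $i$ plus a function of $j$. So $\sum\ddot\pi_{ij}\alpha_{ij}=0$, and
Cauchy--Schwarz yields
$\|O\circ\alpha\|_F\le\|O\circ(2X^2+(Z-X)^2)\|_F$. Substituting this into the first
identity proves the claim.
\end{proof}

\section{Rigidity of the deformed lattice}\label{sec:rigidity}

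Some weights $\pi_{ij}$ can be arbitrarily small. Nevertheless, the energy controls
every strain.

\begin{theorem}[Rigidity]\label{thm:rigidity}
For all $N$, $\mathbf z$, $\sa$, and every displacement $v$, we have
$\Theta(v)\le C\kappa\|v\|$.
\end{theorem}

This is the combination of Propositions~\ref{prop:moderate}
and~\ref{prop:arbitrary} below.

\begin{remark}\label{rem:degenerate}
No such bound holds at a general point of the polytope, even for $N=3$. Take
$\mathbf z=(R,0,-R)$, $\mathbf y^2=(1,-\varepsilon)$, and $y^1_1=1-\varepsilon$, and
move $y^2_1$ and $y^1_1$ together at unit speed. The strain of $y^2_1-z_2$ is $1$,
whereas the second derivative of $\Phi$ is $2-2(1+\varepsilon)^{-2}+O(R^{-2})$,
which can be arbitrarily small. So the proof must use more than convexity.
\end{remark}

\subsection{Monotonicity of the forces}
The only property of the lattice that we need concerns the numbers
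\[
c_j=\sum_{i=1}^{k+1}\frac1{w_i-u_j},\qquad j=1,\dots,k.
\]
We use two standard facts about the multivariate Bessel function in $k$ variables
(see \cite{GuK}, \cite{OO}, and \cite[Section~3.1, Remark~3.3]{PX}).
First, $B_{\mathbf x}(\mathbf t;\beta)$ is entire in $(\mathbf x,\mathbf t)$,
symmetric in $\mathbf t$, and equal to $B_{\mathbf t}(\mathbf x;\beta)$. Second, for
strictly decreasing $\mathbf x$,
\begin{equation}\label{eq:bessel}
B_{\mathbf x}(\mathbf t;\beta)=C_{k,\beta}\,V(\mathbf x)^{1-\beta}
\int e^{-(\theta-1)\Phi_k}
\exp\Bigl[\sum_{l=1}^kt_l\bigl(|\mathbf y^l|-|\mathbf y^{l-1}|\bigr)\Bigr]\,d\Y.
\end{equation}
Here the integral is over the polytope with top row $\mathbf y^k=\mathbf x$, the
function $\Phi_k$ is $\Phi$ for $k$ levels, $|\mathbf y^0|=0$, and $C_{k,\beta}>0$.

\begin{lemma}\label{lem:forces}
In every bond of the lattice, $c_1\ge\dots\ge c_k$ and
$|c_j|\le\max_{p,q}|\sa_p-\sa_q|$.
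\end{lemma}

\begin{proof}
Let $\sa'=(\sa_1,\dots,\sa_k)$ and
$f_\theta(\mathbf x)=\theta^{-1}\log\bigl(B_{\theta\sa'}(\mathbf x;\beta)/C_{k,\beta}\bigr)$.
If the entries of $\sa'$ are distinct, apply \eqref{eq:bessel} with the decreasing
rearrangement of $\theta\sa'$ as the top row. It shows that $f_\theta$ is a
symmetric convex function on $\R^k$. By interlacing,
$|\mathbf y^l|-|\mathbf y^{l-1}|$ lies between the extreme entries of the top row,
so the partial derivatives of $f_\theta$ lie in $[\min\sa',\max\sa']$. These
properties extend to all $\sa'$ by continuity. Symmetry and convexity imply
$\partial_1f_\theta\ge\dots\ge\partial_kf_\theta$ at any decreasing $\mathbf x$.

Now exchange the label and the argument, and apply \eqref{eq:bessel} with top row
$\mathbf x$. As $\theta\to\infty$, for strictly decreasing $\mathbf x$ we obtain
\[
f_\theta(\mathbf x)\to S(\mathbf x):=
\max_{\mathbf y^1\prec\dots\prec\mathbf y^k=\mathbf x}
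\Bigl[-\Phi_k-2\log V(\mathbf x)
+\sum_{l=1}^k\sa_l\bigl(|\mathbf y^l|-|\mathbf y^{l-1}|\bigr)\Bigr].
\]
In particular $S$ is convex. Freeze the levels above $k$ at their lattice values.
The variational definition of $\bY$ says that
\[
S(\mathbf x)+\sum_{i,j}\log|w_i-x_j|-\sa_{k+1}|\mathbf x|
\]
has a local maximum at $\mathbf x=u$. Thus the convex function $S$ is touched from
above at $u$ by a smooth function. It is therefore differentiable at $u$, with
$\partial_jS(u)=c_j+\sa_{k+1}$. Gradients of convex functions converge at points
where the limit is differentiable, so $\nabla f_\theta(u)\to\nabla S(u)$. Both
claims follow.
\end{proof}

\subsection{Moderate perturbation}
Here we compare consecutive levels through the quadratic forms
\[
L_k(v)=\sum_{i<j}\Bigl(\frac{v^k_i-v^k_j}{\by^k_i-\by^k_j}\Bigr)^2.
\]
A comparison of a similar kind, for the Fisher information of a polynomial and of
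its derivative, appears in \cite{GSS}.

\begin{proposition}\label{prop:moderate}
For every displacement $v$ and every bond,
\[
\max_{i,j}\,(X_{ij}^2+Z_{ij}^2)\le C(1+M)\|v\|^2.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Expand the vectors $(d_i^{-1/2})_i$ and $(d_i^{1/2}w_i)_i$ in the
columns of $O$. Using \eqref{eq:orth}, we find
\begin{equation}\label{eq:dinv}
\frac1{d_i}=k+1+\sum_{j\ge1}\frac{c_j\xi_j}{\ell_{ij}},\qquad
w_i-\sum_pd_pw_p=\sum_{j\ge1}\frac{\xi_j}{\ell_{ij}}.
\end{equation}
Put $c^*=c_{\min(i,k)}$. By Lemma~\ref{lem:forces} and interlacing,
$(c_j-c^*)/\ell_{ij}\le0$ for all $j\ge1$. Hence
\begin{equation}\label{eq:dbound}
\frac1{d_i}\le k+1+c^*\Bigl(w_i-\sum_pd_pw_p\Bigr)\le k+1+M.
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:identity}
\ddot\phi_k+L_k-L_{k+1}=(k+1)\sum_id_i\sigma_i^2
+\sum_i\sum_{j\ge1}c_j\ell_{ij}\pi_{ij}\bigl(X_{ij}^2+Z_{ij}^2\bigr).
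\end{equation}
The product formulas for $e^{\phi_k}$ and $\prod d_i$ give
$\ddot\phi_k=\sum X_{ij}^2-L_k-L_{k+1}$ and
\[
\ddot\phi_k+L_k-L_{k+1}=-\frac{d^2}{ds^2}\sum_i\log d_i
=\sum_i\frac{d_i\sigma_i^2-\ddot d_i}{d_i}.
\]
We have $\sum_i\ddot d_i=0$. Differentiating the first identity of \eqref{eq:orth}
once and twice yields
\begin{equation}\label{eq:diff}
\sum_i\frac{d_i}{\ell_{ij}}(\sigma_i-X_{ij})=0,\qquad
\sum_i\frac{\ddot d_i}{\ell_{ij}}=2\sum_i\frac{d_i}{\ell_{ij}}X_{ij}(\sigma_i-X_{ij}).
\end{equation}
Insert the formula \eqref{eq:dinv} for $1/d_i$, and use
$d_i\xi_j/\ell_{ij}=\ell_{ij}\pi_{ij}$. This gives \eqref{eq:identity} with
$(\sigma_i-X_{ij})^2$ in place of $Z_{ij}^2$. By the first identities of
\eqref{eq:orth} and \eqref{eq:diff}, adding $\tau_j$ inside this square does not
change the sum over $i$. The claim follows.

\textbf{Step 3.} Since $|c_j\ell_{ij}|\le M$, Lemma~\ref{lem:algebra} and
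\eqref{eq:identity} imply
\[
L_{k+1}-L_k+(k+1)\sum_id_i\sigma_i^2\le(3+2M)E_k.
\]
Sum this over the bonds $1,\dots,k$. As $L_1=0$, both $L_{k+1}$ and
$(k+1)\sum_id_i\sigma_i^2$ are at most $(3+2M)\|v\|^2$. Therefore, using
\eqref{eq:dbound} for the second bound,
\begin{gather*}
\sum_{i,j}X_{ij}^2=\ddot\phi_k+L_k+L_{k+1}\le(9+4M)\|v\|^2,\\
\sum_i\sigma_i^2\le(k+1+M)\sum_id_i\sigma_i^2\le(3+3M)\|v\|^2.
\end{gather*}
Finally, differentiating $\sum_i\pi_{ij}=1$ gives
$\tau_j=\sum_i\pi_{ij}(2X_{ij}-\sigma_i)$. This bounds $\tau_j$, and hence $Z_{ij}$.
\end{proof}

\subsection{Arbitrary perturbation}
For large $M$ we argue geometrically. Each point $u_j$ cuts the gap
$[w_{j+1},w_j]$ into two \emph{segments}. The next lemma shows that, unless a
segment nearly fills its gap, $\pi$ ties $u_j$ to points near the other end of that
segment.

\begin{lemma}\label{lem:weight}
Let $p=w_j-u_j$, $r=u_j-w_{j+1}$, and $\delta=p/(p+r)$. There is a set
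$J=\{j+1,\dots,l\}$ such that $w_{j+1}-w_l\le r/4$ and
\[
\sum_{i\in J}\pi_{ij}\ge\frac{\delta^2}{34N(1+N\delta)}.
\]
The mirror statement holds for the segment $[u_j,w_j]$.
\end{lemma}

\begin{proof}
Let $l\ge j+1$ be the smallest index such that $l=k+1$ or $w_l-w_{l+1}>r/(4N)$.
Then $w_{j+1}-w_l\le r/4$, so $0<u_j-w_i\le2r$ for $i\in J$. Write
$P=\sum_{i\in J}\pi_{ij}$, and note that $1+2r/p\le2/\delta$.

If $l=k+1$, the identity $\sum_i\pi_{ij}\ell_{ij}=0$ gives $2rP\ge p(1-P)$. Thus
$1/P\le2/\delta$, which is enough.

Let $l\le k$ and $q=w_l-u_l$. By \eqref{eq:orth},
$\sum_i\pi_{ij}\,\ell_{ij}/\ell_{il}=0$. The ratio $\ell_{ij}/\ell_{il}$ is at least
$-2r/q$ for $i\in J$, at least $p/(p+2r+q)$ for $i\le j$, and at least $1$ for
$i>l$. Hence $2rP/q\ge(1-P)\,p/(p+2r+q)$, that is,
\[
\frac1P\le\Bigl(1+\frac{2r}p\Bigr)\Bigl(1+\frac{2r}q\Bigr).
\]
To bound $q$ from below, we use Lemma~\ref{lem:forces}:
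\[
\frac1q-\frac N{u_l-w_{l+1}}\le c_l\le c_j\le\frac Np.
\]
One of $q$ and $u_l-w_{l+1}$ is at least $r/(8N)$. In either case
$1/q\le N/p+8N^2/r$. Therefore
$1/P\le(2/\delta)(2N/\delta+17N^2)$, as required.

The reflection $x\mapsto-x$, with the labels reversed, preserves the weights and the
monotonicity of the $c_j$. This gives the mirror statement.
\end{proof}

\begin{proposition}\label{prop:arbitrary}
For every displacement $v$, we have $\Theta(v)\le CN\|v\|$.
\end{proposition}

\begin{proof}
Write $\Theta=\Theta(v)$ and assume $\Theta>0$. For an interval $e$ whose endpoints
are lattice points on the same level or on adjacent levels, let $X(e)$ be the
increment of $v$ across $e$ divided by the length of $e$. It is a weighted average
of the strains of the segments of a bond that make up $e$. So $|X(e)|\le\Theta$,
and after replacing $v$ by $-v$ if necessary, some segment $e_k$ of some bond $k$
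has $X(e_k)=\Theta$.

We follow this segment upward. Given a segment $e_n$ of bond $n$, let $g_n$ be the
gap of level $n+1$ containing it, and let $\delta_n$ be the fraction of $g_n$ not
covered by $e_n$. Then
\[
X(g_n)\ge X(e_n)-2\delta_n\Theta.
\]
If $n+1<N$, the gap $g_n$ is the union of two segments of bond $n+1$. We choose
$e_{n+1}$ among them so that $X(e_{n+1})\ge X(g_n)$.

The top row does not move, so $X(g_{N-1})=0$. Hence
$\sum_{n=k}^{N-1}\delta_n\ge1/2$. Let $n_*$ be the first index for which
$t:=\sum_{n=k}^{n_*}\delta_n\ge1/4$. Then $X(e_n)\ge\Theta/2$ for $k\le n\le n_*$.

Apply Lemma~\ref{lem:weight} to each of these segments. For $i\in J$, the segment
$e_n$ occupies at least $4/5$ of the interval between $w_i$ and $u_j$. So
$X_{ij}\ge\frac45\cdot\frac\Theta2-\frac\Theta5=\frac\Theta5$. Summing over the
bonds and using Cauchy--Schwarz, we obtain
\[
\|v\|^2\ge\frac{\Theta^2}{850N}\sum_{n=k}^{n_*}\frac{\delta_n^2}{1+N\delta_n}
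\ge\frac{\Theta^2}{850N}\cdot\frac{t^2}{N+Nt}\ge\frac{\Theta^2}{17000N^2}.
\qedhere
\]
\end{proof}

\section{Zero-temperature asymptotics: uniform bounds}\label{sec:asymptotics}

\subsection{Taylor estimates}
Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|$, and let $\Phi''(v,\cdot)$ be the
linear form obtained by polarization. Put
\[
Q(v)=\sum_{k=1}^{N-1}\Bigl[\sum_{i,j}\pi_{ij}X_{ij}^2(X_{ij}^2+Z_{ij}^2)
+\|A^2\|_F^2\Bigr].
\]

\begin{lemma}\label{lem:taylor}
There is an absolute $c_0\in(0,1)$ with the following property. Let
$\rho=c_0/\kappa$ and $U=\{v:\|v\|\le\rho\}$. Then $\bY+U$ lies in the open
polytope, and for $v\in U$ and every $h$,
\[
\partial_h^2\Psi(v)\ge\tfrac12\|h\|^2,\qquad
\bigl\|\nabla\Psi(v)-\Phi''(v,\cdot)\bigr\|_*^2\le C\,Q(v).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rigidity}, for small $c_0$ we have $\Theta(v)\le1/2$ on $U$.
Thus strict interlacing is preserved. Moreover
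$\|T\|_F\le2\sqrt{E_k(v)}\le1/2$, and so $\|G-O\|_F\le C\sqrt{E_k(v)}$.

In \eqref{eq:hess}, replace first $G$ by $O$ and then $1+X$ by $1$. Since
$\|O\circ H^2\|_F\le\Theta(h)\sqrt{E_k(h)}$, the total error is at most
\[
C\sqrt{E_k(v)}\Bigl(\Theta(h)\sqrt{E_k(h)}+E_k(h)\Bigr)+C\,\Theta(v)E_k(h).
\]
Sum over $k$, and apply Theorem~\ref{thm:rigidity} to both $v$ and $h$. We get
$|\partial_h^2\Psi(v)-\Phi''(h)|\le C\kappa\|v\|\|h\|^2$. For small $c_0$, the first
claim follows from Lemma~\ref{lem:algebra}(i).

For the second claim, Lemma~\ref{lem:algebra}(ii) gives
\[
G=O+O\circ Z+O\bigl[T-A+T^2(I-T)^{-1}\bigr]^\top.
\]
Here $\|T-A\|_F\le2\|O\circ X^2\|_F$ and $\|T^2\|_F\le\|A^2\|_F+\|T-A\|_F$.
Consequently,
\begin{gather*}
G\circ(1+X)^{-2}=O+O\circ(Z-2X)+R_k,\\
\|R_k\|_F\le C\bigl(\|O\circ X^2\|_F+\|O\circ X\circ Z\|_F+\|A^2\|_F\bigr).
\end{gather*}
When this is substituted into \eqref{eq:grad}, the first two terms give the constant
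and linear parts of the gradient. Hence
$\partial_h\Psi(v)-\Phi''(v,h)=-\sum_k\langle R_k,O\circ H\rangle$, and
Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Law of large numbers}
Let $g(x)=x-\log(1+x)$, and recall that for the displacement $\Y-\bY$,
\[
1+X^k_{ij}=\frac{y^{k+1}_i-y^k_j}{\by^{k+1}_i-\by^k_j}.
\]

\begin{theorem}[Uniform crystallization]\label{thm:LLN}
Let $N\ge2$, $\mathbf z$, and $\sa$ be arbitrary, and let $X^k$ be the strains of
$\Y-\bY$.
\begin{enumerate}
\item[(i)] For $\beta\ge4$ and $t\ge0$,
\[
\P\Bigl(\sum_{k,i,j}\pi^k_{ij}\,g(X^k_{ij})\ge\frac{8(N^2+t)}\beta\Bigr)\le e^{-t}.
\]
\item[(ii)] For $\beta>0$ and $0<\varepsilon\le1$,
\[
\P\bigl(\Theta(\Y-\bY)>\varepsilon\bigr)
\le\exp\bigl(N^2-c\beta\varepsilon^2/\kappa^2\bigr).
\]
\end{enumerate}
\end{theorem}

The weights $\pi^k_{ij}$ with $j\ge1$ have total mass $D$. So (i) says that a pair
of particles sampled with these weights has strain $O(\beta^{-1/2})$ in probability,
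however large $N$ is. Part (ii) also controls positions: summing along a diagonal of
the array gives $|y^k_i-\by^k_i|\le(z_1-z_N)\,\Theta(\Y-\bY)$.

\begin{proof}
We begin with a standard bound for log-concave measures. For $\theta\ge1$, the
function $W$ is convex and $W(0)=0$, so $W(v/2)\le W(v)/2$. Integrating over $v$, we
get
\begin{equation}\label{eq:expW}
\E_\mu e^{W/2}\le2^D.
\end{equation}

(i) Since $\pi$ is doubly stochastic, \eqref{eq:phi} gives
\[
\phi_k(v)-\phi_k(0)=\frac12\sum_{i,j}\pi_{ij}\log\frac{\pi_{ij}}{\pi_{ij}(v)}
-\sum_{i,j}\pi_{ij}\log(1+X_{ij}).
\]
The first sum is a relative entropy and is nonnegative. By
Lemma~\ref{lem:algebra}(i), it follows that $\Psi\ge\sum\pi g(X)$, with the sum
taken over all bonds. For $\lambda\ge0$ and $x>-1$ we have
$\lambda g(x)+x\ge-1/(\lambda+1)$. Taking $\lambda=\theta/2-1$ yields
\[
W\ge\sum\pi\bigl[(\theta-1)g(X)+X\bigr]\ge\frac\theta2\sum\pi g(X)-\frac{2D}\theta.
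\]
By \eqref{eq:expW}, $\E\exp\bigl(\frac\beta8\sum\pi g(X)\bigr)\le e^{2D}$. Markov's
inequality gives the claim.

(ii) We show that for $0<r\le\rho$ and all $\theta>0$,
\begin{equation}\label{eq:tail}
\mu(\|v\|>r)\le\exp(D-\theta r^2/16).
\end{equation}
We may assume $\theta r^2\ge16D$, so that $\theta\ge16$ and $\theta r\ge16\sqrt D$.
By Lemma~\ref{lem:taylor}, $\Psi(v)\ge\|v\|^2/4$ on $U$. By convexity,
$\Psi(v)\ge r\|v\|/4$ whenever $\|v\|>r$. For such $v$,
\[
W(v)\ge\Bigl(\frac{(\theta-1)r}4-\sqrt D\Bigr)\|v\|\ge\frac{\theta r^2}8,
\]
and \eqref{eq:expW} gives \eqref{eq:tail}. It remains to take
$r=c\varepsilon/\kappa$ and use Theorem~\ref{thm:rigidity}.
\end{proof}

\subsection{Central limit theorem}

\begin{theorem}[Uniform CLT]\label{thm:CLT}
There is an absolute constant $C$ such that for all $N\ge2$, $\beta>0$,
$z_1>\dots>z_N$, and $\sa\in\R^N$,
\[
\TV\bigl(\sqrt\beta\,(\Y-\bY),\,\bar\zeta\,\bigr)
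\le\frac{CN\min\{N,\sqrt{1+M}\}}{\sqrt\beta}.
\]
\end{theorem}

The proof rests on the following Gaussian estimate.

\begin{lemma}\label{lem:quartic}
We have $\E_\gamma Q\le C\kappa^2D/\theta^2$.
\end{lemma}

\begin{proof}
Recall that $\gamma$ has covariance $(\theta\Phi'')^{-1}$ and that
$\|v\|^2\le\Phi''(v)$. Hence $\E_\gamma\|v\|^2\le D/\theta$. For the same reason, a
linear form with $f(v)^2\le\Lambda\|v\|^2$ has $\E_\gamma f^2\le\Lambda/\theta$. In
particular, $\E_\gamma X_{ij}^2\le C\kappa^2/\theta$ by
Theorem~\ref{thm:rigidity}. Centered jointly Gaussian variables satisfy
$\E f_1^2f_2^2\le3\,\E f_1^2\,\E f_2^2$. Together with
Lemma~\ref{lem:algebra}(ii), this gives
\[
\E_\gamma\sum_{k,i,j}\pi_{ij}X_{ij}^2(X_{ij}^2+Z_{ij}^2)
\le\frac{C\kappa^2}\theta\,\E_\gamma\|v\|^2\le\frac{C\kappa^2D}{\theta^2}.
\]

It remains to bound $\sum_k\E_\gamma\|A^2\|_F^2$. If $M<N$, then $\kappa^2=1+M$, and
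Proposition~\ref{prop:moderate} gives $\E_\gamma Z_{ij}^2\le C\kappa^2/\theta$. By
Lemma~\ref{lem:algebra}(iii), the same computation applies.

If $M\ge N$, then $\kappa^2\ge N$. The quadratic form $E_k$ is dominated by $\Phi''$
and has rank at most $2N$, so $\E_\gamma E_k\le2N/\theta$. Since
$\|A^2\|_F\le E_k$, we conclude that
\[
\sum_k\E_\gamma\|A^2\|_F^2\le3\sum_k(\E_\gamma E_k)^2\le\frac{6ND}{\theta^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
We must bound $\TV(\mu,\gamma)$. We may assume $\theta\rho^2\ge32D$, since otherwise
$\kappa N/\sqrt\beta\ge c$ and there is nothing to prove. By \eqref{eq:tail} and
Markov's inequality,
\[
\mu(U^c)\le e^{-\theta\rho^2/32}\le\frac{32}{\theta\rho^2},\qquad
\gamma(U^c)\le\frac D{\theta\rho^2}\le\frac1{32}.
\]
Both probabilities are at most $C\kappa^2D/\theta\le C\kappa\sqrt{D/\theta}$.

Let $\mu_U$ and $\gamma_U$ be the two laws conditioned on $U$. As in \cite{KGB}, we
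use the Bakry--\'Emery criterion \cite{BGL}. It states that if a probability measure
$\nu\propto e^{-F}$ on a convex set has $\nabla^2F\ge\lambda I$, then the relative
entropy of any $\nu'$ with respect to $\nu$ is at most
$(2\lambda)^{-1}\E_{\nu'}|\nabla\log(d\nu'/d\nu)|^2$. By Lemma~\ref{lem:taylor}, it
applies to $\mu_U$ in the norm $\|\cdot\|$ with $\lambda=\theta/4$. By \eqref{eq:W},
\[
\nabla\log\frac{d\gamma_U}{d\mu_U}
=(\theta-1)\bigl(\nabla\Psi(v)-\Phi''(v,\cdot)\bigr)-\Phi''(v,\cdot)-\Phi'.
\]
Lemma~\ref{lem:algebra}(i) gives $\|\Phi''(v,\cdot)\|_*\le3\|v\|$ and
$\|\Phi'\|_*^2\le D$. Using Lemmas~\ref{lem:taylor} and~\ref{lem:quartic}, we obtain
\[
\mathrm{KL}(\gamma_U\,\|\,\mu_U)
\le\frac C\theta\,\E_\gamma\bigl[\theta^2Q+\|v\|^2+D\bigr]
\le\frac{C\kappa^2D}\theta.
\]
By Pinsker's inequality, $\TV(\mu_U,\gamma_U)\le C\kappa\sqrt{D/\theta}$. Adding
$\mu(U^c)+\gamma(U^c)$ completes the proof.
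\end{proof}

\begin{remark}
For fixed $N$, $\mathbf z$, and $\sa$, Theorem~\ref{thm:CLT} implies
\cite[Theorems~5.8 and~5.12]{PX}. It also implies the result for a fixed
perturbation \cite[Theorem~4.6]{PX}: in that case $\sa=2\mathbf a/\beta$, and the
lattice depends smoothly on $\sa$.
\end{remark}

\section{Optimality of the rate}\label{sec:lower}

We now show that the rate $N/\sqrt\beta$ cannot be improved, even without a
perturbation.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\beta_0>0$ such that for $\sa=0$, $N\ge3$, and
$\beta\ge\beta_0$,
\[
\sup_{\mathbf z}\ \TV\bigl(\sqrt\beta\,(\Y-\bY),\,\bar\zeta\,\bigr)
\ge c\min\bigl\{1,N/\sqrt\beta\bigr\}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Take $z_i=\varepsilon^{i-1}$, write
$y^k_i=\varepsilon^{i-1}t^k_i$, and use the affine coordinates
\[
x^{(i)}=\bigl(t^i_i,\ t^{i+1}_i-t^i_i,\ \dots,\ 1-t^{N-1}_i\bigr),
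\qquad i=1,\dots,N-1.
\]
As $\varepsilon\to0$, the polytope increases to the product of the open simplices
with $N,N-1,\dots,2$ vertices.

In $\Phi$, a difference of two entries with lower indices $i<j$ contributes, in the
limit and up to a constant, the logarithm of the $t$-coordinate with index $i$. The
total coefficient of $\log t^k_i$ is therefore
\[
2(k-i)-(k+1-i)-\max(k-1-i,0),
\]
which equals $0$ for $i<k$ and $-1$ for $i=k$. Differences with equal lower indices
contribute $-\log(t^{k+1}_i-t^k_i)$. So, after subtracting a constant, $\Phi$
converges to $-\sum_{i,p}\log x^{(i)}_p$, locally uniformly with all derivatives.

By convexity these functions are uniformly bounded below. Dominated convergence
shows that the $x^{(i)}$ become independent Dirichlet$(\theta,\dots,\theta)$
vectors. The minimizer and the Hessian also converge. Hence under the law of
$\bY+\beta^{-1/2}\bar\zeta$, the $x^{(i)}$ become independent Gaussian vectors, each
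isotropic in the affine hull of its simplex and centered at the barycenter.

\textbf{Step 2.} Choose $n\ge cN^2$ disjoint triples of coordinates, each within a
single vector $x^{(i)}$. For each triple $(x_1,x_2,x_3)$, record the sign of
$x_1+x_2-2x_3$.

Under the Gaussian limit these $n$ contrasts are centered and independent, so the
signs are independent fair coins. A Dirichlet vector is a normalized vector of
independent Gamma$(\theta)$ variables $\eta_p$, and normalization does not affect
the signs. So under the Dirichlet limit the signs are again independent, and each is
positive with probability $\P(\eta_1+\eta_2-2\eta_3>0)$.

The variable $\eta_1+\eta_2-2\eta_3$ has mean $0$, variance $6\theta$, and third
cumulant $-12\theta$. The one-term Edgeworth expansion gives
\[
\P(\eta_1+\eta_2-2\eta_3>0)=\frac12+\frac{1+o(1)}{6\sqrt{3\pi\theta}},
\qquad\theta\to\infty.
\]
The total variation distance between $n$ fair coins and $n$ coins with bias $b$ is
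at least $c\min\{1,b\sqrt n\}$. Since passing to the signs cannot increase total
variation, letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{KGB}

\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux,
\emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem[GSS]{GSS} J.~Garza-Vargas, N.~Srivastava, and Z.~Stier,
\emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem[GK]{GK} V.~Gorin and V.~Kleptsyn,
\emph{Universal objects of the infinite beta random matrix theory},
J. Eur. Math. Soc. \textbf{26} (2024), 3429--3496.

\bibitem[GM]{GM} V.~Gorin and A.~W.~Marcus,
\emph{Crystallization of random matrix orbits},
Int. Math. Res. Not. (2020), no.~3, 883--913.

\bibitem[GuK]{GuK} T.~Guhr and H.~Kohler,
\emph{Recursive construction for a class of radial functions. I. Ordinary space},
J. Math. Phys. \textbf{43} (2002), 2707--2740.

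\bibitem[KGB]{KGB} M.~J.~Kasprzak, R.~Giordano, and T.~Broderick,
\emph{How good is your Laplace approximation of the Bayesian posterior?
Finite-sample computable error bounds for a variety of useful divergences},
arXiv:2209.14992.

\bibitem[Ka]{Ka} A.~Katsevich,
\emph{Tight bounds on the Laplace approximation accuracy in high dimensions},
arXiv:2305.17604.

\bibitem[OO]{OO} A.~Okounkov and G.~Olshanski,
\emph{Shifted Jack polynomials, binomial formula, and applications},
Math. Res. Lett. \textbf{4} (1997), 69--78.

\bibitem[PX]{PX} L.~Petrov and J.~Xu,
\emph{Perturbed beta corners process}, arXiv:2607.27810.

\end{thebibliography}
\end{document}
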